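\documentclass[a4paper,11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\parskip \medskipamount

\title{A short proof of the Lo--Tan theorem on rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
A matching in an edge-coloured graph is rainbow if no colour is repeated on it. Lo and Tan proved that if each of the $n$ vertices of a graph sees at least $k$ colours, then there is a rainbow matching of size $k$ whenever $n\ge 4k-3$, and also when $n=4k-4$ and $k\ge4$. We give a short, self-contained proof of this theorem. It rests on one lemma, which is proved by exchanging a single edge and is applied first to the graph and then to a bipartite subgraph.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple, and edge-colourings need not be proper. A set of edges is \emph{rainbow} if no two of its members have the same colour. The \emph{colour degree} of a vertex counts the colours that appear on the edges at that vertex, and $\delta^c(G)$ denotes the least colour degree in an edge-coloured graph $G$.

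Transversals of Latin squares correspond to rainbow perfect matchings in complete bipartite graphs, and much of the interest in rainbow matchings comes from this connection. Wang~\cite{wang} asked whether a properly edge-coloured graph of minimum degree $k$ must have a rainbow matching of size $k$ once its order $n$ is large in terms of $k$. Diemunsch et al.~\cite{diemunsch} proved this for $n\ge 98k/23$, and Gy\'arf\'as and S\'ark\"ozy~\cite{gyarfas} for $n\ge 4k-3$. For arbitrary colourings with $\delta^c(G)\ge k$, Kostochka, Pfender and Yancey~\cite{kostochka} reached the same conclusion for $n>17k^2/4$. Lo and Tan~\cite{lotan} obtained the linear bound in Theorem~\ref{main} below. Later, Lo~\cite{lo} showed by a longer argument that $n\ge 7k/2+2$ suffices, which implies Theorem~\ref{main} for $k\ge12$.

The proofs in \cite{gyarfas,lo,lotan} use induction on $k$, and each has two parts. The first sets aside those edges of a rainbow matching whose colours can be supplied from elsewhere. The second treats the remaining edges by building chains of exchanges of a different kind. In \cite{lotan} this second part, a recursive construction maintaining five properties, takes up most of the proof.

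Our observation is that this construction can be dropped. If the first part is continued for as long as possible, in the way that Lo~\cite{lo} enlarges his `adapters', then what remains is a bipartite problem. That problem is an instance of a theorem of Drisko~\cite{drisko}, in the form given by Aharoni and Berger~\cite{aharoni}. We do not need to quote their result, because repeating the first part solves it. No induction on $k$ is required, and we may start from any maximum rainbow matching.

\begin{thm}[Lo and Tan~\cite{lotan}]\label{main}
Let $k$ be a positive integer and let $G$ be an edge-coloured graph of order $n$ with $\delta^c(G)\ge k$. Suppose that $n\ge4k-3$, or that $n= 4k-4$ and $k\ge4$. Then $G$ has a rainbow matching of size $k$.
\end{thm}

\section{Main Result}

The colour of an edge $e$ is written $c(e)$. For a set or sequence $F$ of edges, $c(F)$ is its set of colours and $V(F)$ is the set of vertices that it covers. A rainbow matching is \emph{maximum} if no rainbow matching has more edges.

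Here is the plan. Given a maximum rainbow matching $M$, we greedily collect substitutes for its edges. If $r$ edges receive no substitute, then every unused vertex sends more than $r$ colours to the ends of those edges. Running the same greedy procedure in the resulting bipartite graph shows that at most $2r$ vertices are unused, and so $n\le4|M|$. The case $n=4k-4$ follows by examining equality.

Let $M$ be a maximum rainbow matching in an edge-coloured graph. An \emph{$M$-sequence} is a possibly empty sequence $F=(f_1,\dots,f_s)$ of edges of distinct colours such that, for each $i$,
\begin{enumerate}[(a)]
\item some end of $f_i$ lies outside $V(M)\cup f_1\cup\dots\cup f_{i-1}$;
\item every edge of $M$ that meets $f_i$ has the colour of one of $f_1,\dots,f_{i-1}$.
\end{enumerate}
The \emph{remainder} of $F$ is $R=\{e\in M: c(e)\notin c(F)\}$. We call $F$ \emph{maximal} if no edge can be appended to give a longer $M$-sequence. In that case,
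\begin{equation}\label{closed}
\text{every edge $zu$ with $z\notin V(M\cup F)$ has $c(zu)\in c(F)$ or $u\in V(R)$,}
\end{equation}
since otherwise $zu$ could be appended.

\begin{lemma}\label{swap}
If $M$ is a maximum rainbow matching and $F$ is an $M$-sequence with remainder $R$, then $c(F)\subseteq c(M)$. Consequently, $|F|+|R|=|M|$.
\end{lemma}

\begin{proof}
Choose a counterexample $M$, $F=(f_1,\dots,f_s)$ with $s$ least, so that $c(f_s)\notin c(M)$. Write $f_s=zu$, where $z$ is an end given by~(a). As $M$ is maximum, $u$ lies on an edge $e\in M$, and by~(b) we have $c(e)=c(f_j)$ for some $j<s$. Now $M^*=(M\setminus\{e\})\cup\{f_s\}$ is a maximum rainbow matching without the colour $c(f_j)$. The edges $f_1,\dots,f_j$ avoid $z$ by~(a) and avoid $e$ by~(b), so they avoid $f_s$. Hence $(f_1,\dots,f_j)$ is an $M^*$-sequence, and it is a shorter counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
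Suppose that the maximum rainbow matchings of $G$ have size $m\le k-1$. Let $M$ be any one of them, and let $F$ be any maximal $M$-sequence, with remainder $R$. Put $r=|R|$, so that $|F|=m-r$ by Lemma~\ref{swap}, and put $Z=V(G)\setminus V(M\cup F)$.

Let $B$ be the bipartite graph with classes $Z$ and $V(R)$ formed by the edges of $G$ between these sets whose colours are not in $c(F)$. By~\eqref{closed}, every vertex of $Z$ has colour degree at least $k-|F|\ge r+1$ in $B$. Within $B$, take a maximum rainbow matching $M'$ and a maximal $M'$-sequence $F'$, with remainder $R'$. Since $N=(M\setminus R)\cup M'$ is a rainbow matching of $G$, we have $|M'|\le r$. Thus Lemma~\ref{swap}, applied to $B$, gives
\[
|F'|+|R'|=|M'|\le r.
\]
Suppose that some $z\in Z$ is not covered by $M'\cup F'$. By~\eqref{closed} applied to $B$, each edge of $B$ at $z$ has one of the $|F'|$ colours of $F'$ or ends at one of the $|R'|$ vertices of $V(R')\setminus Z$. So $z$ has colour degree at most $r$ in $B$, a contradiction. Therefore $M'\cup F'$ covers $Z$. Each edge of $B$ has just one end in $Z$, so
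\begin{equation}\label{count}
\begin{split}
n=|V(M\cup F)|+|Z|&\le 2|M|+2|F|+|M'|+|F'|\\
&\le 2m+2(m-r)+2r=4m\le4k-4.
\end{split}
\end{equation}
This proves the theorem when $n\ge4k-3$.

Now let $n=4k-4$ and $k\ge4$. Then equality holds throughout~\eqref{count}, however $M$ and $F$ were chosen. Thus $|M'|=|F'|=r$ and $M\cup F$ is a matching. As every $M$-sequence extends to a maximal one, we have the following.
\begin{enumerate}
\item[$(*)$] For every maximum rainbow matching $L$ of $G$, the edges of $L$ together with those of any $L$-sequence form a matching.
\end{enumerate}
The rainbow matching $N$ has size $m$. Since $B$ shares no vertex and no colour with $(M\setminus R)\cup F$, the sequence $F$ followed by $F'$ is an $N$-sequence, and it has length $m$. By $(*)$ and Lemma~\ref{swap}, $P=N\cup F\cup F'$ is a perfect matching of $G$ with $m$ colours, each used exactly twice.

Take two edges $e,f\in P$ of the same colour and a vertex $v\in f$. At most three edges at $v$ lie inside $e\cup f$, and $f$ is one of them. Since $k\ge4$, there is an edge $uv$ with $u\notin e\cup f$ and $c(uv)\ne c(f)$. Let $g$ be the edge of $P$ covering $u$. As $c(g)\ne c(f)$, we can form a maximum rainbow matching $L$ by picking one edge of each colour from $P\setminus\{f,g\}$. Neither $f$ nor $uv$ meets an edge of $L$, and $u\notin f$, so $(f,uv)$ is an $L$-sequence. Its two edges share the vertex $v$, contrary to~$(*)$.
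\end{proof}

\section{Remarks}

The bound $|Z|\le2r$ is the step that amounts to Drisko's theorem. Indeed, $r+1$ edges of distinct colours at a vertex of $Z$ define a matching of size $r+1$ between neighbours and colours. The theorem says that, given $2r+1$ matchings of size $r+1$ in a bipartite graph, one can select $r+1$ disjoint edges, each from a different matching. Our treatment of this step is a variant of the known augmenting path arguments; see, for example, Aharoni, Kotlar and Ziv~\cite{akz}. The use of $k\ge4$ to find an edge leaving $e\cup f$ is taken from~\cite{lotan}.

The proof of~\eqref{count} uses the colour degree condition only at vertices of $Z$. If we drop the assumption on $\delta^c(G)$ and keep in $Z$ only the vertices of colour degree at least $k$, then the same count bounds the number of such vertices in $G$. Hence any edge-coloured graph in which at least $4k-3$ vertices have colour degree at least $k$ has a rainbow matching of size $k$.

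\end{document}
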